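# Exact Parity Measurement and Digital Feedback with a Modulated Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper treats the direct parity measurement of superconducting qubits and its use for deterministic entanglement. We first show that a cavity with frequency-independent decay dephases states of equal parity by an amount that no pulse shape or echo sequence can remove. We then introduce a meter in which the signs of the dispersive shifts are modulated and the cavity emits through a band-pass filter. With an ideal filter, the emitted field depends on parity alone. This holds exactly, transients included, for two, three or four qubits coupled to one cavity mode at finite dispersive shift. One round of digital feedback then produces Bell or GHZ states with an error exponentially small in the measurement time, at bounded photon number and any nonzero detection efficiency. For a finite filter, we give a two-qubit design whose dephasing bound falls by a factor of 22 per added resonator. All results are analytical.

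## 1 Direct parity measurement in quantum computing

A parity measurement should reveal whether the number of excited qubits is even or odd, while preserving every superposition of states with the same parity. We first review how closely direct, ancilla-free measurements meet this requirement. We then define the model and derive the limits of the conventional meter.

### 1.1 Protocols using parity measurement and feedback

Ristè and DiCarlo [1] describe the deterministic entanglement of two transmons by a cavity-based parity measurement [2] followed by a conditional $\pi$ pulse. The experiment reached a Bell-state fidelity of 66%. The probe photons also dephased states of equal parity, through a stochastic AC Stark shift. The remedies suggested in Ref. [1] are to match the dispersive shifts $\chi$ more closely and to increase their ratio to the cavity linewidth $\kappa$, which was about 1.3.

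The same dephasing matters in error correction, where the measured state is unknown. Direct two-qubit parity checks have been used to correct bit flips continuously [3], and the surface code calls for checks on four qubits.

### 1.2 Approaches to direct parity measurement

Tornberg and Johansson [4] found that the steady-state ratio of this dephasing rate to the measurement rate is $\kappa^2/8\eta\chi^2$, where $\eta$ is the detection efficiency. The dephasing can be undone using the measurement record, but completely only at $\eta=1$ [5].

DiVincenzo and Solgun [6] use $\lceil(n+1)/2\rceil$ cavity modes to equalize the responses of same-parity states of $n$ qubits at one frequency. The finite bandwidth of the probe then leaves a residual dephasing [6, 7]. Other schemes replace homodyne detection with a photon counter [8]. Huembeli and Nigg [9] add fast echo pulses to such a scheme, to average out the dispersive interaction once the parity has been encoded.

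Royer, Puri and Blais [10] use a parametric oscillator, whose pump $\mathcal E_p$ must exceed $\kappa/2$. Their two-qubit meter dephases at the rate $\kappa(\mathcal E_p/2\chi)^2$. Their four-qubit meter modulates the coupling to a filter resonator and retains a small dephasing from sideband emission.

References [9, 10] are the closest to this work, and the ideas of using echo pulses and a filter in parity readout are already present there. The new element here is a set of modulations whose symmetry makes the residual dephasing vanish identically.

### 1.3 Concepts in cavity-based parity measurement

We label the basis states of $n\ge2$ qubits by $z\in\{\pm1\}^n$. The parity is $P(z)=z_1\cdots z_n$, with projectors $\Pi_\pm$. For each $z$, the cavity mode $a$ and its environment $b_\omega$ evolve in a rotating frame under

$$
H_z=[\Delta+v_z(t)]a^\dagger a+s(t)a^\dagger+s^*(t)a+\int d\omega\Big[\omega\, b_\omega^\dagger b_\omega+\sqrt{\tfrac{\kappa(\omega)}{2\pi}}\,(a^\dagger b_\omega+b_\omega^\dagger a)\Big],
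$$

$$
v_z(t)=\sum_{j=1}^n\chi_j f_j(t)\,z_j,\qquad |f_j|\le1. \tag{1}
$$

Here $\Delta$ is the cavity detuning and $s$ is the probe. The conventional meter has $f_j=1$ and constant $\kappa$. Instantaneous $\pi$ pulses give $f_j=\pm1$ in the frame that follows the pulses, and tunable couplings allow other waveforms. Intrinsic qubit decoherence and cavity nonlinearity are not included.

Starting from vacuum, the field remains in a coherent state $e^{i\phi_z(t)}|\alpha_z(t),\beta_z(t)\rangle$. We write $\hat\alpha(\omega)=(2\pi)^{-1/2}\int e^{i\omega t}\alpha\,dt$. The equations of motion give

$$
\beta_z(\omega,t)=-i\sqrt{\tfrac{\kappa(\omega)}{2\pi}}\,e^{-i\omega t}\!\int_{-\infty}^t\! e^{i\omega t'}\alpha_z\,dt',\qquad
\phi_z(t)=-\mathrm{Re}\!\int_{-\infty}^t\! s^*\alpha_z\,dt', \tag{2}
$$

$$
[\omega-\Delta-\Sigma(\omega)]\,\hat\alpha_z-\widehat{v_z\alpha_z}=\hat s. \tag{3}
$$

The self-energy $\Sigma(\zeta)=\int\kappa(\nu)\,d\nu/[2\pi(\zeta-\nu)]$ is evaluated from the upper half-plane, where $\mathrm{Im}\,\Sigma\le0$. On the real axis, $\mathrm{Im}\,\Sigma=-\kappa/2$.

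Once the cavity has emptied, the environment holds the outgoing amplitude $B_z=-i\sqrt\kappa\,\hat\alpha_z$. The coherence between $z$ and $z'$ has been reduced by $e^{-D_{zz'}}$, where

$$D_{zz'}=\tfrac12\|B_z-B_{z'}\|^2$$

and the norm is that of $L^2$. We define the parity signal $d$ as the distance between the averages of $B_z$ over the two parity classes.

We call the meter **exact** if $d>0$ and both $B_z$ and the final phase $\phi_z$ depend only on $P(z)$. No subsequent loss or detection of the field can then disturb a state of definite parity.

### 1.4 Limits of the conventional meter

Let $\bar D$ be the average of $D_{zz'}$ over both parities, with $z$ and $z'$ drawn independently and uniformly within a class.

**Result 1.** *For constant $\kappa$, any square-integrable probe and any preset waveforms $f_j$,*

$$
\bar D\ \ge\ \frac{\kappa^2}{16\sum_j\chi_j^2}\,d^2. \tag{4}
$$

*Moreover, no meter is exact if $\kappa(\omega)>0$ almost everywhere, or if all $f_j$ are constant.*

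To prove this, expand $\alpha_z=\sum_S\alpha_S\prod_{j\in S}z_j$ over subsets $S$ of $[n]=\{1,\dots,n\}$. The two class averages are $\alpha_\emptyset\pm\alpha_{[n]}$. For constant $\kappa$, therefore,

$$
d^2=4\kappa\|\alpha_{[n]}\|^2,\qquad \bar D=\kappa\sum_{S\ne\emptyset,[n]}\|\alpha_S\|^2 .
$$

The coefficient of $z_1\cdots z_n$ in Eq. (3) is

$$
[\omega-\Delta-\Sigma(\omega)]\,\hat\alpha_{[n]}=\sum_j\chi_j\,\widehat{f_j\,\alpha_{[n]\setminus j}}\,. \tag{5}
$$

The bracket has modulus at least $\kappa/2$. The Cauchy–Schwarz inequality then gives $\|\alpha_{[n]}\|^2\le4\kappa^{-2}\big(\sum_j\chi_j^2\big)\sum_j\|\alpha_{[n]\setminus j}\|^2$, and Eq. (4) follows.

If $\kappa(\omega)>0$ almost everywhere, $B_z$ determines $\alpha_z$. Exactness then makes the right side of Eq. (5) vanish, so $d=0$. If the $f_j$ are constant, $\hat\alpha_z=\hat s/(\omega-\Delta-\Sigma-v_z)$, and a nonzero output determines $v_z$. A linear function of $z$ that depends only on parity is zero, so again $d=0$. This completes the proof.

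For two qubits with equal shifts, let $D_+$ and $D_-$ be the dephasing exponents of the even and odd pairs. Equation (4) becomes

$$
D_++D_-\ \ge\ \frac{\kappa^2}{8\chi^2}\,d^2. \tag{6}
$$

A long resonant probe with $f_j=1$ attains this ratio, which is the one found in Ref. [4]. The design of Ref. [1] is thus optimal in this sense among all probes and echo sequences. An exact meter needs both a modulation and a gap in the spectrum of the environment.

## 2 Exact parity readout with modulated dispersive shifts

A cavity modulated at frequency $\Omega$ scatters a probe photon from $\omega$ to the frequencies $\omega+k\Omega$. We choose the modulation so that the carrier, $k=0$, depends only on parity. We choose the filter so that the sidebands cannot leave.

### 2.1 Setup

Let $h$ be an odd function with $0<h(x)\le1$ for $x>0$. The waveforms are:

| $n$ | $f_1$ | $f_2$ | $f_3$ | $f_4$ |
|---|---|---|---|---|
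| 2 | $h(\cos\Omega t)$ | $h(\cos\Omega t)$ | | |
| 3 | $h(\cos\Omega t)$ | $h(\sin\Omega t)$ | $h(\sin2\Omega t)$ | |
| 4 | $h(\cos\Omega t)$ | $h(\sin\Omega t)$ | $h(\cos2\Omega t)$ | $h(\sin4\Omega t)$ |

In each row, $f_1\cdots f_n>0$ almost everywhere. The choice $h=\mathrm{sgn}$ describes $\pi$ pulses that always flip an even number of qubits together. The choice $h(x)=x$ describes sinusoidal dispersive shifts.

An **ideal filter** has a continuous $\kappa(\omega)$ that is positive and real-analytic on an open interval $I$ of length at most $\Omega$, and zero elsewhere. A semi-infinite chain of resonators with hopping $J\le\Omega/4$ is an example, with $\kappa\propto\sqrt{4J^2-\omega^2}$.

**Result 2.** *Let $n=2$, $3$ or $4$, with the waveforms above and an ideal filter. Let $\Delta$ and the nonzero shifts $\chi_j$ be arbitrary, except that $\chi_1=\chi_2$ when $n=4$. There is a discrete set $E\subset I$ such that every nonzero probe with $\hat s\in C^2$, compactly supported in $I\setminus E$, leaves the cavity empty and produces*

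$$
|\psi\rangle|\mathrm{vac}\rangle\ \longrightarrow\ \sum_{P=\pm}e^{i\phi_P}\,\Pi_P|\psi\rangle\,|B_P\rangle,\qquad B_+\ne B_- . \tag{7}
$$

The result needs no small parameter, and for two or three qubits it needs no matching of the shifts. We prove it in the next three subsections.

### 2.2 Cavity response under modulation

Write $v_z(t)=\sum_kv_{z,k}e^{-ik\Omega t}$. For $\omega\in I$, Eq. (3) couples the amplitudes $\hat\alpha_z(\omega+k\Omega)$ through the operator on $\ell^2(\mathbb Z)$

$$
[M_z(\omega)]_{kl}=[\omega+k\Omega-\Delta-\Sigma(\omega+k\Omega)]\,\delta_{kl}-v_{z,k-l}. \tag{8}
$$

This is $K=\mathrm{diag}(k\Omega)$ plus a bounded operator.

The bounded part continues analytically from the upper half-plane across $I$. For $k=0$ this follows from the analyticity of $\kappa$. For $k\neq0$ it follows because $\omega+k\Omega$ lies outside the closure of $I$.

We use the analytic Fredholm theorem [11]: if $C(\zeta)$ is an analytic family of compact operators on a connected domain and $1+C(\zeta)$ is invertible at one point, its inverse is meromorphic. The theorem applies to $(K+i)^{-1}M_z$, because $(K+i)^{-1}$ is compact and $M_z(\zeta)$ is invertible for large $\mathrm{Im}\,\zeta$. Hence $M_z^{-1}$ has only isolated poles in $I$, which we include in $E$.

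The probe feeds only the component $k=0$, so

$$
\alpha_z(t)=\int\frac{d\omega}{\sqrt{2\pi}}\,\hat s(\omega)\,u_z(\omega,t)\,e^{-i\omega t},\qquad
u_z(\omega,t)=\sum_k[M_z^{-1}(\omega)]_{k0}\,e^{-ik\Omega t}. \tag{9}
$$

Since $(K+i)M_z^{-1}$ is bounded, the sum converges absolutely. Near each point of $I\setminus E$, it is analytic in $\omega$ and bounded uniformly in $t$.

Two integrations by parts give $\alpha_z=O(t^{-2})$. By Eq. (2) and Plancherel's theorem, this solution starts from vacuum and ends with an empty cavity.

Define the carrier response $G_z=[M_z^{-1}]_{00}$. The filter has $\kappa=0$ at every sideband, and $\hat s$ also vanishes there. Consequently

$$
B_z=-i\sqrt\kappa\,G_z\,\hat s,\qquad \phi_z=-\int|\hat s|^2\,\mathrm{Re}\,G_z\,d\omega . \tag{10}
$$

All dependence on the qubits is now contained in $G_z$.

### 2.3 Erasing the information within each parity

Two operations on $v_z(t)$ leave $G_z$ unchanged:

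- A translation $t\to t+t_0$ conjugates $M_z$ by $\mathrm{diag}(e^{-ik\Omega t_0})$.
- The reversal $t\to-t$ transposes $M_z$.

Neither changes the $00$ element of the inverse. Such dynamical symmetries are a known source of selection rules in driven systems [12]. Here they act on the qubit label: each operation below turns $v_z$ into $v_{z'}$, so that $G_z=G_{z'}$.

**Two qubits.** Translation by $\pi/\Omega$ gives $z'=(-z_1,-z_2)$, the other member of the same parity class.

**Three qubits.** Translation by $\pi/\Omega$ gives $z'=(-z_1,-z_2,z_3)$, and reversal gives $z'=(z_1,-z_2,-z_3)$. These generate all even flips.

**Four qubits.** With $\chi_1=\chi_2$,

$$
\begin{aligned}
t\to t+\pi/2\Omega:&\quad z'=(z_2,-z_1,-z_3,z_4),\\
t\to t+\pi/\Omega:&\quad z'=(-z_1,-z_2,z_3,z_4),\\
t\to -t:&\quad z'=(z_1,-z_2,z_3,-z_4).
\end{aligned}
$$

All three maps preserve parity. To reach any target of the same parity, use the first map to set $z_3$, the second to set $z_1$ and the third to set $z_2$. No step disturbs an entry already set, and parity fixes $z_4$.

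In each case $G_z=G_{P(z)}$ at every frequency, real or complex. The argument holds for any $\Sigma$.

### 2.4 Characterization of the parity signal

It remains to show that the modulation has not erased the parity as well.

At $\zeta=iy$, write $M_z=R^{-1}-V_z$, where $V_z$ is multiplication by $v_z(t)$ and $R$ is diagonal with entries $[\zeta+k\Omega-\Delta-\Sigma(\zeta+k\Omega)]^{-1}$. Then $\|R\|\le1/y$, and $\zeta R\to1$ strongly as $y\to\infty$. For large $y$,

$$
\frac{G_+-G_-}{2}=2^{-n}\sum_zP(z)\sum_{p\ge0}\big[R(V_zR)^p\big]_{00}.
$$

The sum over $z$ retains only the terms in which every $z_j$ occurs an odd number of times. There are none with $p<n$. Those with $p=n$ are the $n!$ orderings of the $n$ couplings, and the terms with $p>n$ sum to $O(y^{-n-2})$. Therefore

$$
G_+-G_-=\frac{2\,n!\,\chi_1\cdots\chi_n}{\zeta^{n+1}}\,\Big[\,\overline{f_1\cdots f_n}+o(1)\Big], \tag{11}
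$$

where the bar is a time average. This average is positive for our waveforms.

The meromorphic function $G_+-G_-$ is thus not identically zero, and its zeros in $I$ are isolated. We add them to $E$. Equation (10) then gives Eq. (7), which proves Result 2.

## 3 Deterministic entanglement by exact parity measurement and feedback

We now use the exact meter in the feedback loop of Ref. [1]. A band-limited probe has infinite duration, so we also bound the error made by switching it on and off.

### 3.1 Closing the loop

Prepare the qubits in the uniform superposition, which equals $(|\Phi_+\rangle+|\Phi_-\rangle)/\sqrt2$. Here $|\Phi_\pm\rangle$ is the uniform superposition over one parity class. It is a Bell state for $n=2$, and a GHZ state in the $\sigma_x$ basis for $n=3,4$.

Measure the temporal mode $B_+-B_-$ by homodyne detection, with a threshold midway between the two means. The means differ by $\sqrt\eta\,d$ and the quadrature variance is $1/4$. The assignment error is therefore $Q(\sqrt\eta\,d)$, where $Q$ is the standard Gaussian tail.

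If the result is even, apply $\sigma_x$ to one qubit, which exchanges $|\Phi_+\rangle$ and $|\Phi_-\rangle$. By Eq. (7), the fidelity to $|\Phi_-\rangle$ over all runs is the probability of a correct assignment:

$$
\mathcal F=1-Q(\sqrt\eta\,d)\ \ge\ 1-\tfrac12e^{-\eta d^2/2}. \tag{12}
$$

There is no AC Stark phase to calibrate. The only feedback action is a fixed $\pi$ pulse controlled by one bit.

### 3.2 Measurement in finite time

**Result 3.** *Under the assumptions of Result 2, fix $\eta>0$ and $s_0>0$. For all large $T$, there is a probe of duration $T$ with $|s|\le s_0$ such that:*

- *the cavity amplitude is at most $Cs_0$;*
- *the final state is within $Ce^{-cT}$ in norm of Eq. (7), for every input $|\psi\rangle$;*
- *the feedback protocol achieves $1-\mathcal F\le Ce^{-cT}$.*

*The positive constants $C$ and $c$ do not depend on $T$.*

**Pulse shape.** Choose $\omega_0\in I\setminus E$ and $w>0$ such that, on the disc $|\zeta-\omega_0|\le2w$, all $M_z^{-1}$ are analytic and $G_+\ne G_-$. We take the real diameter of the disc to lie in $I$. Let $\ell$ be the largest even integer not exceeding $wT/8e$.

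Following a standard construction of cutoff functions, let $\varrho$ be the $\ell$-fold convolution of the uniform probability density on $[-w/\ell,w/\ell]$. It is supported in $[-w,w]$, and its $j$th derivative has total mass at most $(\ell/w)^j$ for $j\le\ell$. Define

$$
s(t)=\frac{s_0\,e^{-i\omega_0t}}{2\pi\varrho(0)}\int_{-T/4}^{T/4}dt'\int d\nu\,\varrho(\nu)\,e^{-i\nu(t-t')} . \tag{13}
$$

The inner integral is $\mathrm{sinc}^\ell[w(t-t')/\ell]\ge0$. Hence $|s|\le s_0$ and $\int|s|\,dt=s_0T/2$. Also, $\varrho(0)\ge1/2w$.

**Tails.** By Eq. (9), $\alpha_z$ is given by Eq. (13) with $\varrho(\nu)$ replaced by $\varrho(\nu)u_z(\omega_0+\nu,t)$. Cauchy's estimate bounds the $j$th derivative of $u_z$ by $Cj!/w^j\le C(\ell/w)^j$. The $\ell$th derivative of the product therefore has total mass at most $C(2\ell/w)^\ell$.

For $|t|\ge T/2$ we have $|t-t'|\ge|t|/2$. Integrating by parts $\ell$ times gives

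$$
|s(t)|,\ |\alpha_z(t)|\ \le\ CT\Big(\frac{4\ell}{w|t|}\Big)^{\ell}\le CT\,e^{-\ell}\Big(\frac{T}{2|t|}\Big)^{\ell}. \tag{14}
$$

**Photon number and signal.** Multiply $u_z$ in Eq. (9) by a fixed smooth cutoff, supported inside the disc and equal to one on $[\omega_0-w,\omega_0+w]$. This expresses $\alpha_z(t)$ as the integral of $s(t')$ against a kernel bounded by $C/[1+(t-t')^2]$. Hence $|\alpha_z|\le Cs_0$.

On the support of $\hat s$, the factor $\kappa|G_+-G_-|^2$ is bounded below. For large $T$, therefore,

$$
d^2\ge c\|s\|^2\ge \frac cT\Big(\int_{-T/2}^{T/2}|s|\,dt\Big)^2\ge c'T .
$$

**Truncation.** Start from vacuum at $-T/2$ and apply the probe only until $T/2$. On this interval the truncated and untruncated states obey the same Schrödinger equation, so their distance is constant.

Coherent states with amplitudes $\xi$ and $\xi'$ are at distance at most $(1+\|\xi\|)\|\xi-\xi'\|$. Here $\|\xi\|\le\int|s|\,dt=O(T)$. By Eqs. (2) and (14), the untruncated state is within $\mathrm{poly}(T)\,e^{-\ell}$ of vacuum at $-T/2$. It is equally close to the freely propagating state of Eq. (7) at $T/2$, phase included.

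The outgoing packet does not act back on the cavity afterwards. The force it exerts is Eq. (9) with $u_z$ replaced by $-i\kappa G_P$, and so it also obeys Eq. (14).

These bounds hold for every $z$, and hence for every superposition. Since $\ell$ grows linearly with $T$, combining them with Eq. (12) proves Result 3. For $h=\mathrm{sgn}$, taking $T$ to be a multiple of $4\pi/\Omega$ makes the pulse frame coincide with the laboratory frame at both ends.

## 4 Parity readout with a finite filter

A filter made of finitely many resonators has $\kappa(\omega)>0$ everywhere, so by Result 1 it cannot give an exact meter. We now bound its residual dephasing and compare it with Eq. (6).

### 4.1 Dephasing by sideband emission

Let $\Sigma$ be rational and bounded on the closed upper half-plane, with $\kappa>0$ on the real axis. Internal cavity loss is included as a constant contribution to $\kappa$.

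Keep the waveforms of Section 2.1, and take a probe with $\hat s\in C^2$ compactly supported in an open interval $I$ of length $\Omega$. Let $d_I$ be the part of the signal inside $I$, and let $\kappa_{\rm stop}$ be the supremum of $\kappa$ over the sidebands of the probe.

**Result 4.** *The phase $\phi_z$, the field emitted inside $I$, and the mean number $N_P$ of photons emitted outside $I$ all depend only on parity. For $z$ and $z'$ of parity $P$,*

$$
D_{zz'}\le2N_P,\qquad N_P\le\kappa_{\rm stop}\int|\alpha_z|^2dt,\qquad
\mathcal F\ge1-Q(\sqrt\eta\,d_I)-\frac{N_++N_-}{2}. \tag{15}
$$

To prove this, note that $\mathrm{Im}\langle x,M_zx\rangle=\frac12\sum_k\kappa(\omega+k\Omega)|x_k|^2$ for any vector $x$ in the domain of $K$. So $M_z$ is injective at every real $\omega$, and being Fredholm of index zero, it is invertible. Equation (10) still holds inside $I$, and Section 2.3 is unchanged.

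Applying the same identity to the solution of Eq. (3) gives the number of sideband photons,

$$
N=\int_I\big(-2\,\mathrm{Im}\,G_z-\kappa|G_z|^2\big)|\hat s|^2\,d\omega ,
$$

which depends only on $P$. Two outputs of equal parity differ only in their sidebands, each of norm $\sqrt{N_P}$. This gives the first inequality, and Plancherel's theorem gives the second.

For the third, detect only the field inside $I$. The sidebands are in vacuum with amplitude $e^{-N_P/2}$, which is the same throughout each class. This component alone contributes $\frac12(e^{-N_+}+e^{-N_-})[1-Q(\sqrt\eta\,d_I)]$ to $\mathcal F$, and the bound follows.

### 4.2 An explicit two-qubit design

We set $\Omega=1$ and choose $h=\mathrm{sgn}$, $\chi_1=\chi_2=1/2$ and $\Delta=-1/5$. The cavity couples with strength $J=1/5$ to a chain of $m$ resonators at frequency zero, also with hopping $J$. The last resonator decays into the line at rate $2J$. We consider the long-pulse limit of a probe at $\omega=0$.

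**The filter.** Eliminating the resonators one at a time gives

$$
\Sigma=Jy_m,\qquad y_0=-i,\qquad y_j=\frac{J}{\omega-Jy_{j-1}},\qquad \kappa(\omega)=2J\prod_{j=1}^m|y_j|^2 .
$$

At the probe frequency, $\Sigma=-iJ$ and $\kappa_0=2/5$. Thus $\chi/\kappa_0=1.25$, close to the value in Ref. [1].

For $|\omega|\ge1$, we have $|y_1|\le1/5$ and $|y_j|\le1/(5-|y_{j-1}|)$, so $|y_j|\le0.21$ for all $j\ge1$. At every sideband, therefore,

$$
|\Sigma|\le0.042,\qquad \kappa\le22^{-m}\kappa_0 . \tag{16}
$$

**The two responses.** Put $\delta=\omega-\Delta=1/5$. For odd parity, $v_z=0$, so $N_-=0$ and $|G_-|^2=|\delta+iJ|^{-2}=12.5$.

For even parity, $v_z=\pm\,\mathrm{sgn}\cos t$. Let $A$ and $\Sigma_\perp$ be the restrictions of $\delta+K-V_z$ and $\mathrm{diag}\,\Sigma(k)$ to $k\ne0$. Let $\mathbf v=(v_{z,k})_{k\ne0}$. Eliminating the sidebands gives

$$
\mathbf r=(A-\Sigma_\perp)^{-1}\mathbf v,\qquad \Lambda=\mathbf v^\dagger\mathbf r,\qquad G_+^{-1}=G_-^{-1}-\Lambda . \tag{17}
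$$

The vector $\mathbf r$ contains the sideband amplitudes divided by the carrier amplitude.

**The uncoupled cavity.** We first evaluate these quantities at $\Sigma=0$, marked by a superscript 0. The operator $K-V_z$ has integer eigenvalues $k$, with eigenfunctions $\exp(-ikt-i\int_0^tv_z\,dt')$. Their weights on the carrier are

$$
p_{\pm1}=\frac14,\qquad p_k=\frac{4}{\pi^2(k^2-1)^2}\quad\text{for even }k,
$$

and zero otherwise. Hence $G^0(\delta)=\sum_kp_k/(\delta+k)$. Summing the terms with $|k|\le6$, with remainders below $10^{-4}$, gives

$$
G^0(\tfrac15)=1.9177,\qquad \sum_k\frac{p_k}{(\frac15+k)^2}=10.720,\qquad G^0(0.65)=0.044 .
$$

The second sum equals $(G^0)^2(1+\|\mathbf r^0\|^2)$, so $\|\mathbf r^0\|^2<1.92$. The first gives $\Lambda^0=\delta-1/G^0<-0.321$.

For $|\delta|<1$, the self-adjoint operator $A$ is singular only at zeros of $G^0$. (It is invertible at $\delta=0$ because $p_0\neq0$.) The function $G^0$ is odd and decreases on $(0,1)$, so it has no zero in $[-0.65,0.65]$. At $\delta=1/5$, this gives $\|A^{-1}\|\le1/0.45$.

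**Restoring the filter.** We have $\mathbf r=(1-A^{-1}\Sigma_\perp)^{-1}\mathbf r^0$ and $\Lambda-\Lambda^0=\mathbf r^{0\dagger}\Sigma_\perp\mathbf r$. Equation (16) then gives

$$
\|\mathbf r\|^2<2.34,\qquad|\Lambda-\Lambda^0|<0.09,\qquad|\Lambda|>0.23 .
$$

Since $G_+-G_-=\Lambda G_+G_-$, it follows that

$$
d_I^2>0.66\,\kappa_0|G_+|^2\|s\|^2,\qquad N_+<2.34\times22^{-m}\kappa_0|G_+|^2\|s\|^2 .
$$

Using Eq. (15) and $d_I\le d$, we obtain

$$
N_+<3.6\times22^{-m}d_I^2,\qquad D_++D_-<7.2\times22^{-m}\,d^2 . \tag{18}
$$

The table compares this bound with Eq. (6) at the same $\chi/\kappa_0$.

| Meter | $(D_++D_-)/d^2$ |
|---|---|
| Constant $\kappa$, any probe and any echo sequence | $\ge8\times10^{-2}$ |
| Modulated, $m=2$ | $<1.5\times10^{-2}$ |
| Modulated, $m=3$ | $<7\times10^{-4}$ |
| Modulated, $m=4$ | $<3.1\times10^{-5}$ |
| Modulated, ideal filter | $0$ |

For example, with $\eta=1/2$, $d_I^2=20$ and $m=4$, Eq. (15) gives $\mathcal F>0.999$ within the model. At the same signal, any meter with constant $\kappa=\kappa_0$ has $D_++D_-\ge1.6$.

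### 4.3 Speed and remaining error sources

The modulation costs some speed. We measure speed by $d_I^2/\int|\alpha_z|^2dt$, the signal rate per cavity photon. For the design above, this is at least $0.66\kappa_0/3.34$ for even parity. For odd parity it is at least $\kappa_0[0.23/(0.23+0.283)]^2$. Both values exceed $0.19\kappa_0$, compared with $0.92\kappa_0$ for the conventional meter.

Narrowing the conventional cavity until its rate falls to $0.19\kappa_0$ still leaves a dephasing ratio above $2.8\times10^{-3}$. The modulated meter is therefore better at equal speed for $m\ge3$. With the linewidth and photon number of Ref. [1], we estimate about $4\ \mu$s to reach $d_I^2=20$. Qubit decoherence during this time would add to the error.

Imperfect control can be bounded with Duhamel's formula. Let $\bar n$ be the peak mean photon number. An error $\delta v(t)$ in the cavity frequency changes the final state by at most $\sqrt{\bar n^2+\bar n}\int|\delta v|\,dt$ in norm. A $\pi$ pulse of duration $t_p$ on qubit $j$ contributes at most $2|\chi_j|t_p\sqrt{\bar n^2+\bar n}$. The latter bound is not small for 10 ns pulses at the parameters of Ref. [1], so a pulsed realization would need faster or error-compensated rotations.

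The sinusoidal waveforms avoid qubit pulses altogether. Dispersive shifts tunable in both size and sign have been demonstrated for two transmons sharing a cavity [13]. In such a device, any accompanying qubit-independent modulation of the cavity frequency would have to be cancelled.

## 5 Conclusion

We have shown that modulated dispersive shifts and a band-limited environment turn one linear cavity mode into an exact parity meter for up to four qubits, and that both ingredients are necessary. The meter removes the dephasing identified in Ref. [1]. Unlike the schemes of Refs. [4–10], it does so exactly at finite dispersive shift and at any detection efficiency, with homodyne detection and one bit of feedback. The entanglement error falls exponentially with measurement time for an ideal filter. In an explicit two-qubit design, the dephasing caused by a finite filter falls exponentially with the number of resonators. These results hold within the dispersive model, and an experimental test and an extension to five or more qubits remain open.
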